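# The Lie superalgebra of reflections of an arbitrary Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drupieski and Kujawa proved that, in the complex group superalgebra $A$ of a classical Weyl group, the reflections generate the Lie superalgebra spanned by themselves and $[A,A]$. We determine exactly which Coxeter groups have this property, over any commutative ring containing $1/2$. All finite irreducible Coxeter groups have it, as do all irreducible affine Weyl groups except $\tilde A_2$ and $\tilde C_2$. In most finite and affine types the simple reflections already generate the same Lie superalgebra, and the analogous statement holds for Iwahori–Hecke algebras. The proofs use neither representation theory nor computer calculation.

## 1. Introduction

Throughout, $k$ is a nonzero commutative ring in which $2$ is invertible. Superalgebras are associative and unital, and ideals are two-sided and graded. The bracket is $[x,y]=xy-(-1)^{|x||y|}yx$. A Lie subsuperalgebra is a graded submodule closed under the bracket. For subsets $X,Y$, the symbols $kX$, $XY$ and $[X,Y]$ denote $k$-spans. The words "commute", "commutative" and "central" have their ordinary, ungraded meaning.

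Let $(W,S)$ be a Coxeter system with $S\ne\emptyset$, and let $R$ be its set of reflections. Grade $A=kW$ by the parity of the length, and let $\mathfrak g$ be the Lie subsuperalgebra generated by $R$. Clearly $\mathfrak g\subseteq[A,A]+kR$. We ask when
$$\mathfrak g=[A,A]+kR. \tag{$*$}$$
Since $r-srs=[s,sr]$, conjugate reflections are congruent modulo $[A,A]$. So for finite $W$ and $k=\mathbb C$, one may replace $kR$ in $(*)$ by the span of the class sums of reflections.

### Previous results

Marin [M] described the ordinary Lie algebra generated by the transpositions. Drupieski and Kujawa proved $(*)$ over $\mathbb C$ in type $A$ [DK1], and then in types $B$, $D$ and for finite dihedral groups [DK2]. The proof in [DK2] uses branching rules, with computer verification in small rank.

In [DK2, §1.4] they ask about the exceptional types, describe $E_6,E_7,E_8$ as out of reach by direct calculation, and suggest studying affine Weyl groups and Hecke algebras. I know of no earlier result on $(*)$ in type $E$, for infinite Coxeter groups, or in positive characteristic.

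### New results

Let $m_{st}$ be the order of $st$, with the convention that **$m_{st}=0$ when the order is infinite**. For disjoint nonempty $X,Y\subseteq S$, put
$$d(X,Y)=\gcd\{m_{st}:s\in X,\ t\in Y\}.$$
Call a partition of $S$ *admissible* if $d(X,Y)\notin\{1,2\}$ for any two distinct parts $X,Y$. The common refinement of all admissible partitions is admissible, and we call its parts *blocks*. For finite $S$, one finds the blocks by starting with singletons and merging two parts whenever $d(X,Y)\in\{1,2\}$.

Let $b$ be the number of blocks. When $b=2$, let $d=d(X,Y)$ for the two blocks. Let $c$ be the number of conjugacy classes of reflections. Recall that these classes correspond to the components of the graph on $S$ whose edges are the pairs with $m_{st}$ odd, and that they form a basis of $W^{\rm ab}\cong(\mathbb Z/2)^{\oplus c}$.

**Theorem A.** *For any Coxeter system and any $k$, the equality $(*)$ holds if and only if one of the following holds:*

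1. *$|S|\le2$;*
2. *$b=1$ and $c\le3$;*
3. *$b=2$, $c\le2$ and $4\nmid d$.*

**Corollary 1.** *The equality $(*)$ holds for every finite irreducible Coxeter group, including $E_6,E_7,E_8,F_4,H_3,H_4$. It holds for an irreducible affine Weyl group if and only if the type is neither $\tilde A_2$ nor $\tilde C_2$. It holds for a reducible Coxeter system if and only if $c\le3$.*

The next theorem needs far fewer generators and is not restricted to group algebras. An *odd involution* is an odd element $s$ with $s^2=1$. The *commuting graph* of a set joins two elements when they commute.

**Theorem B.** *Let $A$ be any superalgebra generated by a nonempty set $S$ of odd involutions with connected commuting graph. Let $\mathfrak h$ be the Lie subsuperalgebra generated by $S$, and let $I_{\rm ab}$ be the ideal generated by all $st-ts$ with $s,t\in S$. Then*
$$\mathfrak h=kS+[S,S]+[I_{\rm ab},A],$$
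*and $\mathfrak h$ contains all conjugates of $S$ under the group $\langle S\rangle$. With $\bar A=A/I_{\rm ab}$,*
$$([A,A]+kS)/\mathfrak h\ \cong\ \bar A_{\rm even}/\operatorname{span}\{\bar s\bar t:s,t\in S\}.$$
*In particular, $\mathfrak h=[A,A]+kS$ if $S$ has at most three distinct images in $\bar A$.*

Thus, when the simple reflections have connected commuting graph, **they alone generate $\mathfrak g$**. This covers all reducible systems, all finite irreducible types of rank at least $4$ except $D_4$, and all irreducible affine types with $|S|\ge5$ except $\tilde D_4$. In these cases, for finite $c$, the module $([A,A]+kR)/\mathfrak g$ is free of rank $2^{c-1}-1-\binom c2$.

Let $\mathcal H$ be the Iwahori–Hecke algebra of $(W,S)$, with quadratic relations $(T_s-q_s)(T_s+1)=0$ and with $q_s=q_t$ for conjugate $s,t$. Assume that all $q_s$ and $1+q_s$ are units of $k$. The Goldman involution $T_s\mapsto q_s-1-T_s$ grades $\mathcal H$, and the generators
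$$\tau_s=(2T_s+1-q_s)/(1+q_s)$$
are odd involutions (compare [Mi]).

**Corollary 2.** *If $S$ has connected commuting graph and $c\le3$, then the $\tau_s$ generate the Lie superalgebra $[\mathcal H,\mathcal H]+\sum_sk\tau_s$.*

Finally, we describe $\mathfrak g$ in many cases where $(*)$ fails, and for other groups. Given a set $S$ of involutions, join $s$ and $t$ if they are conjugate in $\langle S\rangle$, or if $(st)^{2n}=1$ for some odd $n>0$. Call $S$ *linked* if this graph is connected.

**Theorem C.** *Let $G$ be a $\mathbb Z/2$-graded group generated by a set $S$ of odd involutions. Let $R$ be the set of their conjugates, let $A=kG$, and let $\mathfrak g$ be the Lie subsuperalgebra generated by $R$. Let $J$ be the ideal generated by $[R,[R,R]]$. Then*
$$\mathfrak g=kR+[R,R]+[J,A]$$
*in each of the following cases:*

*(i) $(G,S)$ is a Coxeter system with $|S|\le2$, or with $b=1$, or with $b=2$ and $4\nmid d$, or of type $\tilde C_2$;*

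*(ii) $k$ is a field, $S$ is linked, and for all $s,t\in S$ the order of $st$ is finite and invertible in $k$.*

Over fields of characteristic other than $2$ and $3$, this determines $\mathfrak g$ for all finite, affine and simply laced Coxeter groups. Over $\mathbb C$, it also covers every finite group generated by one conjugacy class of odd involutions.

### Method

We attach to an idempotent in $\mathfrak g$ an associative ring $K$, and prove that $K$ is an ideal of $A$ by showing that its idealizer contains every generator. The use of identity (1) below goes back to Herstein [H]. The generation of derived Lie algebras by off-diagonal Peirce components appears in [AAJZ, Lemma 1]. The step that combines commutators with conjugation is in the spirit of the Cartan–Brauer–Hua theorem.

## 2. Odd involutions and absorbed ideals

In Sections 2 and 3, $A$ is any superalgebra generated by a set $S$ of odd involutions, and $\mathfrak g$ is any Lie subsuperalgebra containing $S$.

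For homogeneous elements,
$$[xy,z]=[x,yz]+(-1)^{|x|(|y|+|z|)}[y,zx]. \tag{1}$$
Hence, for an ideal $I$ and a graded submodule $L$, the set $\{a:[a,I]\subseteq L\}$ is a subalgebra. In particular,
$$[A,I]=\sum_{s\in S}[s,I]. \tag{2}$$

An odd involution $t$ defines an involutive algebra automorphism $\sigma_t(x)=(-1)^{|x|}txt$. For homogeneous $x$,
$$x-\sigma_t(x)=t[t,x]=\pm[t,x]t. \tag{3}$$
So the fixed ring of $\sigma_t$ is $A^t=\{x:[t,x]=0\}$. We have $[t,[t,x]]=[t^2,x]=0$ for all $x$, and $[t,tx]=2x$ for $x\in A^t$. Therefore every ideal $I$ satisfies
$$[t,I]=I\cap A^t. \tag{4}$$

**Lemma 1.** *Let $T$ be a set of odd involutions and $I$ an ideal containing $[T,[T,T]]$. The Lie subsuperalgebra generated by $T$ lies in $kT+[T,T]+[I,A]$.*

*Proof.* It is spanned by the brackets $[t_1,[t_2,\dots,[t_{n-1},t_n]\dots]]$ with $t_i\in T$. For $n\ge3$, such a bracket lies in $I\cap A^{t_1}=[t_1,I]$. ∎

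Call an ideal $I$ *absorbed* if $[I,A]\subseteq\mathfrak g$. Sums of absorbed ideals are absorbed, so there is a largest one, denoted $I_{\mathfrak g}$. Call $\mathfrak g$ *stable* if $\sigma_s(\mathfrak g)=\mathfrak g$ for all $s\in S$.

**Lemma 2.** *If $\mathfrak g$ is stable, then its image in $A/I_{\mathfrak g}$ absorbs no nonzero ideal.*

*Proof.* Let $I$ be an ideal with $[I,A]\subseteq\mathfrak g+I_{\mathfrak g}$. Take $s\in S$ and $x\in[s,I]$, and write $x=y+z$ with $y\in\mathfrak g$ and $z\in I_{\mathfrak g}$.

The projection $\frac12(1+\sigma_s)$ fixes $x$ and preserves $\mathfrak g$. It sends $z$ into $I_{\mathfrak g}\cap A^s=[s,I_{\mathfrak g}]\subseteq\mathfrak g$. Hence $x\in\mathfrak g$. By (2), $I$ is absorbed, so $I\subseteq I_{\mathfrak g}$. ∎

## 3. The ring attached to an idempotent

Fix $s\in S$ and an even idempotent $e\in A$ such that
$$se=es\in\mathfrak g. \tag{5}$$
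The main example is $e=\frac12(1+st)$, where $t\in S$ commutes with $s$. In that case $se=\frac12(s+t)$.

Put $f=1-e$. Then $f$ also satisfies (5), so the situation is symmetric in $e$ and $f$. Note that $e=\frac12[se,se]\in\mathfrak g$. Define
$$P=e\mathfrak gf,\qquad Q=f\mathfrak ge,\qquad K=P+Q+PQ+QP.$$

**Lemma 3.**

*(a) $P+Q\subseteq\mathfrak g$, $[e,\mathfrak g]\subseteq P+Q$, and $sK+Ks\subseteq K$.*

*(b) $KK\subseteq K$.*

*(c) $[\mathfrak g,K]\subseteq K$.*

*(d) If $\mathfrak g$ is stable, then $\sigma_t(K)=K$ for all $t\in S$.*

*(e) If $eAf+fAe\subseteq K$, then $K$ is an absorbed ideal and $e$ is central modulo $K$.*

*Proof.* (a) We have $[e,x]=exf-fxe$ and $[e,[e,x]]=exf+fxe$. This gives the first two claims, and shows that
$$P=\mathfrak g\cap eAf,\qquad Q=\mathfrak g\cap fAe.$$
For $p\in P$, the elements $sp=[se,p]$ and $ps=[p,sf]$ therefore lie in $P$. The same holds for $Q$, which gives the third claim.

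(b) Put $P'=P\cap A^s$ and $Q'=Q\cap A^s$. Since $P$ and $Q$ are closed under multiplication by $s$ on both sides, (3) gives $P=P'+sP'$ and $Q=Q'+sQ'$. For homogeneous $p\in P'$ and $q\in Q'$,
$$[p,q]=pq-(-1)^{|p||q|}qp,$$
$$[sp,qs]=(-1)^{|p|+|q|}\bigl(pq+(-1)^{|p||q|}qp\bigr).$$
Both elements lie in $\mathfrak g$, so $pq\in\mathfrak g$. For $p_1\in P$ it follows that
$$pqp_1=[pq,p_1]\in\mathfrak g\cap eAf=P.$$
Since $PQ=P'Q'+sP'Q'$, we obtain $PQP\subseteq P$. By symmetry $QPQ\subseteq Q$. Together with $PP=QQ=0$, this proves (b).

(c) Each $x\in\mathfrak g$ is the sum of an element of $P+Q$ and the element $x'=exe+fxf\in\mathfrak g$. By (b), $[P+Q,K]\subseteq K$. Also $[x',P]\subseteq\mathfrak g\cap eAf=P$, and likewise $[x',Q]\subseteq Q$. The Leibniz rule gives $[x',K]\subseteq K$.

(d) Write $\sigma=\sigma_t$ and let $p\in P$ be homogeneous. By (3) and $t^2=1$,
$$(e-\sigma e)(p-\sigma p)=\pm[t,e][t,p],\qquad (p-\sigma p)(e-\sigma e)=\pm[t,p][t,e].$$
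Both products lie in $K$ by (a), (b) and (c). Since $[e,p]=p$, it follows that $K$ contains
$$[e-\sigma e,\ p-\sigma p]=p-[e,\sigma p]-[\sigma e,p]+\sigma p.$$
By stability, $\sigma p$ and $\sigma e$ lie in $\mathfrak g$. So the first three terms on the right lie in $K$, and hence $\sigma p\in K$. By symmetry $\sigma Q\subseteq K$. Now (b) gives $\sigma K\subseteq K$, and equality holds because $\sigma^2=1$.

(e) Since $eKf=P$ and $fKe=Q$, the hypothesis gives $P=eAf$ and $Q=fAe$. Thus
$$K=eAf+fAe+eAfAe+fAeAf,$$
which is an ideal containing $[e,A]$. Moreover,
$$[P,A]\subseteq[P,eAe+fAf]+[P,P+Q]\subseteq eAf+\mathfrak g=\mathfrak g,$$
and similarly $[Q,A]\subseteq\mathfrak g$. By (1), $[K,A]\subseteq\mathfrak g$. ∎

Let
$$M=\{a\in A:aK+Ka\subseteq K\}$$
be the idealizer of $K$. It is a graded unital subalgebra, and it contains $s$ by (a). By (c) and the Leibniz rule,
$$[\mathfrak g,M]\subseteq M. \tag{6}$$
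If $\mathfrak g$ is stable, then (d) gives $\sigma_t(M)=M$. As $M$ is graded, this means
$$tMt=M\qquad(t\in S). \tag{7}$$

**Proposition 4.** *Suppose that the commuting graph of $S$ is connected, or that $\mathfrak g$ is stable and $S$ is linked. Then every even idempotent $e$ satisfying (5) for some $s\in S$ is central modulo $I_{\mathfrak g}$. In particular, if $s,t\in S$ commute, then $st$ is central modulo $I_{\mathfrak g}$.*

*Proof.* We first show that $S\subseteq M$. We know that $s\in M$. So it suffices to prove that if $r\in S\cap M$ is joined to $t\in S$ in the relevant graph, then $t\in M$. By (6), $[t,r]\in M$.

If $t$ commutes with $r$, then $t=\frac12[t,r]r\in M$. This settles the first case.

Suppose now that $\mathfrak g$ is stable. If $t$ is conjugate to $r$, then $t\in M$ by (7). Otherwise $x=(rt)^2$ satisfies $x^n=1$ with $n$ odd. By (7), $x=r(trt)\in M$. The element $1+x$ has the inverse $\frac12\sum_{i=0}^{n-1}(-x)^i$, which lies in $M$. Since
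$$[t,r]=tr(1+x),$$
we get $tr\in M$, and so $t\in M$.

Thus $M=A$, that is, $K$ is an ideal. By Lemma 3(a), $e$ commutes with $S$ modulo $K$. Hence $e$ is central modulo $K$, so $eAf+fAe\subseteq K$. Lemma 3(e) now gives $K\subseteq I_{\mathfrak g}$. ∎

## 4. Proofs of Theorem B and Corollary 2

Apply Proposition 4 to $\mathfrak h$. Modulo $I_{\mathfrak h}$, the product $st$ is central for every edge of the commuting graph. Multiplying along paths shows that $st$ is central for all $s,t\in S$. In particular $s$ commutes with $st$, and hence with $t$.

Therefore $I_{\rm ab}\subseteq I_{\mathfrak h}$, so $[I_{\rm ab},A]\subseteq\mathfrak h$. Since $\bar A=A/I_{\rm ab}$ is commutative, $I_{\rm ab}$ contains $[S,[S,S]]$. Lemma 1 gives
$$\mathfrak h=kS+[S,S]+[I_{\rm ab},A].$$

Fix $s\in S$. We claim that
$$[A,A]=A^s+[I_{\rm ab},A]. \tag{8}$$
The inclusion $\supseteq$ follows from (4). For the reverse inclusion, by (2) it suffices to consider $x=[t,a]$ with $t\in S$ and $a$ homogeneous.

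If $a$ is even, then $x\in I_{\rm ab}\cap A^t=[t,I_{\rm ab}]$. If $a$ is odd, then $\sigma_st+t$ and $\sigma_sa+a$ lie in $I_{\rm ab}$, so
$$\sigma_sx-x=[\sigma_st+t,\sigma_sa]-[t,\sigma_sa+a]\in[I_{\rm ab},A].$$
As $x+\sigma_sx\in A^s$, this proves (8).

By (8) and (4), $[A,A]\cap I_{\rm ab}=[I_{\rm ab},A]$. In the commutative algebra $\bar A$, brackets with an even element vanish, and $[\bar s,\bar sa]=2a$ for even $a$. So $[\bar A,\bar A]=\bar A_{\rm even}$, and
$$[A,A]/[I_{\rm ab},A]\cong\bar A_{\rm even}.$$
In particular, every odd element of $[A,A]$ lies in $[I_{\rm ab},A]$. Hence $\mathfrak h\cap[A,A]=[S,S]+[I_{\rm ab},A]$, which gives the stated isomorphism.

If $S$ has at most three images in $\bar A$, the products $\bar s\bar t$ span $\bar A_{\rm even}$, so $\mathfrak h=[A,A]+kS$.

Finally, let $x\in\mathfrak h$ be odd and let $t\in S$. Then $x-txt=[t,tx]$ is an odd element of $[A,A]$, so it lies in $\mathfrak h$. Thus $\mathfrak h$ contains all conjugates of $S$. This proves Theorem B. ∎

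For Corollary 2, note that $\tau_s$ and $\tau_t$ commute when $m_{st}=2$. In a commutative quotient of $\mathcal H$, a braid relation of odd length forces $T_s=T_t$, because these elements are invertible. So the $\tau_s$ have at most $c$ images there, and Theorem B applies. ∎

## 5. Sufficiency in Theorem A, and proof of Theorem C

We now use the notation of Theorem C, writing $W$ for $G$ in the Coxeter case. Here $\mathfrak g$ is stable, because $\sigma_s(r)=-srs$ for $r\in R$.

The equality $(*)$ says that $I_{\mathfrak g}=A$. By Lemma 1, the formula of Theorem C holds as soon as $J\subseteq I_{\mathfrak g}$.

**Lemma 5.** *Let $\pi:kW\to\bar A$ be a surjective superalgebra homomorphism such that $\pi(w)^2=1$ for every odd $w\in W$. Then $\pi(J)=0$, and $\pi(\mathfrak g)=\pi(kR+[R,R])$. If also $c\le2$, then $[\bar A,\bar A]\subseteq\pi(\mathfrak g)$.*

*Proof.* Let $U$ be the image of the even subgroup of $W$. If $x$ is the image of an odd element and $u\in U$, then $x^2=(xu)^2=1$, so $xux=u^{-1}$. It follows that $U$ is abelian and that each $u+u^{-1}$ is central. Thus $\pi([R,R])$ is even and central, which proves the first two assertions.

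The squares of elements of $U$ form a normal subgroup of $\pi(W)$. The quotient by it has exponent at most $2$, so it is abelian.

Suppose $c\le2$. Then every odd $w\in W$ has the same image in $W^{\rm ab}$ as some $s\in S$. Hence, for some $u\in U$,
$$\pi(w)=u^2\pi(s)=u\pi(s)u^{-1}\in\pi(R).$$
So $\pi(\mathfrak g)$ contains the whole odd part of $\bar A$. By (2),
$$[\bar A,\bar A]\subseteq\bar A_{\rm odd}+[\bar A_{\rm odd},\bar A_{\rm odd}]\subseteq\pi(\mathfrak g).\qquad∎$$

The hypothesis of Lemma 5 holds in the following situation:

> (†) $S$ is a union of at most two subsets, and $\pi(ss')$ is central whenever $s,s'$ lie in the same subset.

Indeed, such a central element $\pi(ss')$ is conjugate to its inverse, so its square is $1$. Every odd element of $W$ therefore maps to a word of odd length in two fixed involutions, multiplied by a central element of square $1$.

**Lemma 6.** *Suppose that $b=1$, or that $b=2$ and $4\nmid d$. In $\bar A=A/I_{\mathfrak g}$, the element $\bar s\bar t$ is central whenever $s,t$ lie in the same block.*

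*Proof.* First, $S$ is linked. Otherwise $S=X\sqcup Y$ with both parts nonempty and $4\mid m_{st}$ for all $s\in X$, $t\in Y$. This partition is admissible, contrary to the hypothesis.

Linkedness and stability pass to $\bar A$, and by Lemma 2 the image of $\mathfrak g$ absorbs no nonzero ideal of $\bar A$. Proposition 4, applied in $\bar A$, therefore shows:
$$\text{if }\bar s\text{ and }\bar t\text{ commute }(s,t\in S),\text{ then }\bar s\bar t\text{ is central.} \tag{9}$$

Write $s\sim t$ when $\bar s\bar t$ is central. This is an equivalence relation on $S$. It suffices to show that its classes form an admissible partition, since each class is then a union of blocks.

Let $X\ne Y$ be classes. Fix $s\in X$ and $t\in Y$, and put $\rho=\bar s\bar t$, which is not central. For $s'\in X$ and $t'\in Y$ we have $\bar s'\bar t'=z\rho$, with $z$ central and $z^2=1$. Hence
$$\rho^{m_{s't'}}=z^{m_{s't'}}.$$
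All these powers of $\rho$ are central. If $d(X,Y)=1$, then $\rho$ is central, a contradiction.

If $d(X,Y)=2$, all the exponents are even, so all these powers equal $1$, and $\rho^2=1$. Then $\bar s$ and $\bar t$ commute, and (9) gives the same contradiction. ∎

**Sufficiency in Theorem A.** In case 1, (†) holds for the identity map, so Lemma 5 gives $(*)$.

In cases 2 and 3, put $\bar A=A/I_{\mathfrak g}$ and let $\bar{\mathfrak g}$ be the image of $\mathfrak g$. By Lemma 2 it suffices to prove $[\bar A,\bar A]\subseteq\bar{\mathfrak g}$, since this forces $\bar A=0$.

In case 2, Lemma 6 shows that $\bar A$ is commutative. So $S$ has at most $c\le3$ images in $\bar A$, and
$$[\bar A,\bar A]=\bar A_{\rm even}=[\bar S,\bar S]\subseteq\bar{\mathfrak g}.$$
In case 3, Lemma 6 gives (†), and Lemma 5 applies. ∎

**Proof of Theorem C(i).** Outside type $\tilde C_2$, condition (†) holds for the map $A\to A/I_{\mathfrak g}$, either trivially or by Lemma 6. Lemma 5 then gives $J\subseteq I_{\mathfrak g}$.

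In type $\tilde C_2$, write $S=\{s,s',t\}$ with $ss'=s's$. To obtain (†), we must show that $e=\frac12(1+ss')$ is central modulo $I_{\mathfrak g}$.

Form $K$ and $M$ as in Section 3, and let $M'$ be the subalgebra generated by $\mathfrak g\cap M$. By (6), $M'$ contains $s$, the element $s'=\frac12[s',s]s$, and the brackets $[t,s]$ and $[t,s']$. By (7), $tM't=M'$. It follows that $A=M'+M't$, and that $N=M'\cap M't$ is an ideal of $A$.

The ideal $N$ contains $[t,s]=(s+tst)t$, and likewise $[t,s']$. So modulo $N$ the element $t$ anticommutes with both $s$ and $s'$, and $e$ is central. Therefore
$$eAf+fAe\subseteq N\subseteq M'.$$
Since $[e,\mathfrak g]\subseteq K$ and $M'\subseteq M$, the Leibniz rule gives $[e,M']\subseteq K$. Thus $eAf+fAe=[e,eAf+fAe]\subseteq K$, and Lemma 3(e) finishes the proof. ∎

**Proof of Theorem C(ii).** Both sides of the formula commute with field extension, so we may assume that $k$ is algebraically closed.

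Let $s,t\in S$ and $\rho=st$. The algebra $k[\rho]$ is a product of copies of $k$. So $v=[s,t]=\rho+\rho^{-1}$ is a linear combination of idempotents $e\in k[v]$. Each such $e$ is even and commutes with $s$. Moreover, $se$ is a combination of the elements $s\rho^i\in R$. Thus (5) holds, and by Proposition 4, $v$ is central in $\bar A=A/I_{\mathfrak g}$.

Let $Z$ be the even part of the centre of $\bar A$, and let $V=\sum_{s\in S}Z\bar s$. We have shown that $[V,V]\subseteq Z$. For $x\in V$ and $s\in S$,
$$\bar sx\bar s=[\bar s,x]\bar s-x\in V. \tag{10}$$
So $V$ contains the image of $R$. Since $[V,[V,V]]=0$, we conclude that $J\subseteq I_{\mathfrak g}$. ∎

## 6. Necessity in Theorem A

If none of the three conditions of Theorem A holds, then one of the following four cases occurs. In each case we find an element of $[A,A]$ whose image under a suitable homomorphism lies outside the image of $\mathfrak g$.

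**Case I: $c\ge4$.** Map $A$ to $kW^{\rm ab}$, and let the $x_i$ be the images of the classes of reflections. The image of $\mathfrak g$ is spanned by the elements $x_i$ and $x_ix_j$. It does not contain $[x_1,x_2x_3x_4]=2x_1x_2x_3x_4$.

**Case II: $b\ge3$.** Choose a homomorphism from $k$ to an algebraically closed field $\mathbb F$. For distinct blocks $X_i,X_j$, the integer $d(X_i,X_j)$ has a divisor $n$ which is $4$ or an odd prime. Choose $\gamma_{ij}=\gamma_{ji}\in\mathbb F$ such that $x^2-\gamma_{ij}x+1$ divides $x^n-1$, as follows:

- if $n=4$, take $\gamma_{ij}=0$;
- if $n=\operatorname{char}\mathbb F$, take $\gamma_{ij}=2$;
- otherwise take $\gamma_{ij}=\zeta+\zeta^{-1}$, with $\zeta$ a primitive $n$th root of unity.

Form the Clifford superalgebra over $\mathbb F$ with odd generators $v_i$, indexed by the blocks, and relations
$$v_i^2=1,\qquad v_iv_j+v_jv_i=\gamma_{ij}\quad(i\ne j).$$
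Its ordered square-free monomials form a basis. We have $(v_iv_j)^2-\gamma_{ij}v_iv_j+1=0$, so $(v_iv_j)^{d(X_i,X_j)}=1$. Hence sending each $s\in X_i$ to $v_i$ defines a homomorphism from $A$.

As in (10), the span $V$ of the $v_i$ contains the image of $R$. So the image of $\mathfrak g$ lies in $\mathbb F+V$. However,
$$[v_1,v_1v_2v_3]=2v_2v_3-\gamma_{12}v_1v_3+\gamma_{13}v_1v_2\notin\mathbb F+V.$$

**Case III: $b=2$, $4\mid d$ and $|S|\ge3$.** Let $X,Y$ be the blocks, with $|X|\ge2$, and put $W_X=\langle X\rangle$. Form the superalgebra $kW_X\oplus kW_X\theta$, where $\theta$ is odd, $\theta^2=1$, and $\theta a=(-1)^{|a|}a\theta$ for $a\in kW_X$.

For $s\in X$ we have $(s\theta)^2=-1$. Since $4\mid d$, there is a homomorphism from $A$ that fixes $X$ and sends every element of $Y$ to $\theta$.

The submodule $L=kW_X+k\theta$ is a Lie subsuperalgebra invariant under conjugation by $X$ and $\theta$. So it contains the image of $\mathfrak g$. For distinct $s,s'\in X$, however,
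$$[s,s'\theta]=(ss'+s's)\theta\notin L.$$

**Case IV: $b=2$ and $c\ge3$.** Sending the two blocks to $x$ and $y$ maps $W$ onto the dihedral group $D=\langle x,y\mid x^2,\ y^2,\ (xy)^d\rangle$. Let $\bar W$ be the image of $W$ in $D\times W^{\rm ab}$, and let $\pi:A\to k\bar W$ be the induced map. Every odd element of $\bar W$ has square $1$. By Lemma 5, the odd part of $\pi(\mathfrak g)$ is $k\pi(R)$.

Let $w$ be a product of three pairwise nonconjugate simple reflections. Its image in $W^{\rm ab}$ shows that $\pi(w)\notin\pi(R)$. Its image in $D$ is a reflection, which is not central because $d\notin\{1,2\}$. So $\pi(sws)\ne\pi(w)$ for some $s\in S$, and
$$\pi([s,sw])=\pi(w)-\pi(sws)\notin k\pi(R).$$

This completes the proof of Theorem A. ∎

## 7. Proof of Corollary 1

Commuting simple reflections lie in the same block. So $b=1$ whenever the commuting graph, which is the complement of the Coxeter graph, is connected. This is always so for reducible systems. Theorem A then gives the last assertion of the corollary.

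Now let $W$ be irreducible and finite or affine. By the classification [Hu, Chapter 2], $c\le3$, and the Coxeter graph is a tree or a cycle. The complement of such a graph is disconnected only for a star, a triangle or a square. So Theorem A gives $(*)$ for every type except possibly the following.

| Type | $b$ | $d$ | $c$ | $(*)$ |
|---|---|---|---|---|
| $B_3,\ H_3,\ \tilde B_3$ | $1$ | – | $\le2$ | holds |
| $A_3,\ D_4,\ \tilde A_3,\ \tilde D_4,\ \tilde G_2$ | $2$ | $3$ | $\le2$ | holds |
| $\tilde C_2$ | $2$ | $4$ | $3$ | fails |
| $\tilde A_2$ | $3$ | – | $1$ | fails |

The invariants are read off the Coxeter graphs, and the last column follows from Theorem A. ∎

For example, in type $\tilde A_2$, Case II shows that $[s_1,s_1s_2s_3]=s_2s_3+s_1s_2s_3s_1$ does not lie in $\mathfrak g$.

**Remarks on the hypotheses.**

1. The assumption $\frac12\in k$ cannot be dropped. In characteristic $2$, the elements fixed by the linear map $w\mapsto w^{-1}$ form a Lie subalgebra containing $R$. In type $A_3$, this subalgebra misses the bracket $[(34),(34)(123)]=(123)+(124)$.
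2. Connectedness cannot be dropped from Theorem B. In type $A_2$ the element $[s_1,s_2]$ is central, so the Lie superalgebra generated by $s_1,s_2$ misses $s_1s_2s_1$.
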